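\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\dz}{\operatorname{dz}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\cent}[2]{\mathbf C_{#1}(#2)}
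\newcommand{\norm}[2]{\mathbf N_{#1}(#2)}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Nilpotent Weights of $\pi$-Selected Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $\pi$-version of the Alperin Weight Conjecture that Navarro and Sambale proposed for $\pi$-selected groups. Our input is the numerical blockwise conjecture for a single prime, which is the main theorem of a recent preprint of OpenAI. Without this input, we prove a block version of the Navarro--Sambale theorem on $\pi$-separable groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be a set of primes and let $G$ be a finite group. A character $\chi\in\Irr(G)$ has \textbf{$\pi$-defect zero} if $\chi(1)_\pi=|G|_\pi$. A \textbf{nilpotent weight} of $G$ is a pair $(R,\gamma)$ consisting of a nilpotent $\pi$-subgroup $R$ and a character $\gamma\in\Irr(\norm GR/R)$ of $\pi$-defect zero. For $\pi=\{p\}$ these are the weights of the Alperin Weight Conjecture (AWC) \cite{A}. The group $G$ is \textbf{$\pi$-selected} if no composition factor of $G$ has order divisible by two different primes in $\pi$.

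Our main result is the following.

\begin{thmA}
Let $G$ be a $\pi$-selected group. Then $G$ has as many conjugacy classes of nilpotent weights as it has conjugacy classes of $\pi'$-elements.
\end{thmA}

This equality was proved by Isaacs and Navarro \cite{IN} for $\pi$-separable groups with a nilpotent Hall $\pi$-subgroup, and by Navarro and Sambale \cite{NS1} for $\pi$-separable groups with a solvable Hall $\pi$-subgroup. The later work of Chang and Jin \cite{CJ} on weights and vertices also concerns $\pi$-separable groups. Theorem~A is the general conjecture put forward in \cite{NS1}. The examples $\mathsf A_5$ and $J_4$ given there show that its hypothesis can neither be omitted nor be replaced by the existence of a nilpotent Hall $\pi$-subgroup.

For $\pi=\{p\}$, Theorem~A is AWC for all finite groups, and we do not give a new proof of that case. We use the numerical blockwise AWC, which is Theorem~1.1 of the preprint \cite{O} and is stated below as Theorem~\ref{awc}. A reader who does not wish to rely on \cite{O} should read Theorems~A and~B as consequences of the blockwise AWC. For a given $G$, we need it only for primes in $\pi$ and for groups whose non-abelian simple sections are sections of $G$. We do not need it if $G$ is $\pi$-separable.

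The difficulty in going from one prime to several is that \cite{O} provides only an equality of numbers. Clifford theory asks for the fixed points of non-cyclic $\pi$-groups on characters, and for the cohomology classes attached to these fixed points. We show that enough of this information can be recovered from the numerical statement. Apart from the Feit--Thompson theorem, the classification of finite simple groups enters only through Lemma~\ref{out}.

\medskip

Behind Theorem~A there is a formula in which $\pi$-subgroups need not be solvable. Let $l(G)$ be the number of classes of $\pi'$-elements of $G$. For a chain $\sigma:U_0<\dots<U_n$ of $\pi$-subgroups, write $|\sigma|=n$ and $G_\sigma=\bigcap_i\norm G{U_i}$.

\begin{thmB}
Suppose that every composition factor of $G$ is a $\pi$-group or has order divisible by at most one prime in $\pi$. Then the number of irreducible characters of $G$ of $\pi$-defect zero is
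$$\sum_\sigma(-1)^{|\sigma|}\,l(G_\sigma),$$
where $\sigma$ runs over the $G$-classes of chains of $\pi$-subgroups with $U_0=1$.
\end{thmB}

For one prime this is the Kn\"orr--Robinson form of AWC \cite{KR}, and for $\pi$-separable groups it is Corollary~B of \cite{NS2}. An argument with Carter subgroups (Proposition~\ref{carter}) leads from Theorem~B to Theorem~A.

\medskip

A second problem raised in \cite{NS1} is to distribute the nilpotent weights among Slattery's $\pi$-blocks \cite{S}, so that the count holds in every block. We assign a block to a weight by Brauer induction, one prime at a time (see Section~5). The next result is independent of \cite{O}.

\begin{thmC}
Let $G$ be a $\pi$-separable group whose Hall $\pi$-subgroups are solvable. Then every nilpotent weight belongs to a unique $\pi$-block of $G$. For each $\pi$-block $B$, the number of classes of nilpotent weights belonging to $B$ is the number of irreducible $\pi'$-partial characters in $B$.
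\end{thmC}

We have not obtained a block version for all $\pi$-selected groups.

Several of our tools have earlier sources. Sums over commuting pairs were related to AWC by Th\'evenaz \cite{T}, and numerical statements on twisted group algebras underlie Puig's reductions of AWC \cite{P}. Lemma~\ref{ow} is a form of the Okuyama--Wajima argument \cite{OW}, and Lemma~\ref{odd} goes back to Isaacs \cite{I1}. The Dade--Puig theory used in \cite{NS1,NS2} is not required.

Section~2 collects the known results that we use. Section~3 contains lemmas on chains and on commuting pairs. We prove Theorems~A and~B in Section~4, and Theorem~C in Section~5.

\section{Review of projective characters}

Let $\UU\le\CC^\times$ be the group of roots of unity of $\pi'$-order, and let $\HH(G)=H^2(G,\UU)$. For a finite group this is the $\pi'$-part of $H^2(G,\CC^\times)$. We usually do not indicate restriction or inflation of cohomology classes.

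For $\alpha\in H^2(G,\CC^\times)$, let $\CC_\alpha G=\bigoplus_g\CC u_g$ be the twisted group algebra. We write $\Irr(G,\alpha)$ for the set of its irreducible characters, $\dz(G,\alpha)$ for the subset of those of $\pi$-defect zero, and $z(G,\alpha)=|\dz(G,\alpha)|$. If $x,y\in G$ commute, define $\alpha[x,y]$ by $u_xu_y=\alpha[x,y]u_yu_x$. On an abelian group this is an alternating bimultiplicative form, and every such form comes from exactly one class. Put
$$l(G,\alpha)=\frac1{|G|}\sum_{x}\ \sum_{y\in\cent Gx}\alpha[x,y],$$
where $x$ runs over the $\pi'$-elements. This is the number of $\alpha$-regular classes of $\pi'$-elements. If $G$ is a $\pi'$-group, it equals $|\Irr(G,\alpha)|$ by Schur's theorem.

If $\alpha\in\HH(G)$, then $\CC_\alpha G\cong e_\lambda\CC\hat G$, where $\hat G$ is a central extension of $G$ by a cyclic $\pi'$-group and $\lambda$ is a linear character of that cyclic group. We use $\hat G$ to apply $p$-block theory to $\CC_\alpha G$ for $p\in\pi$. If $O$ is a normal $\pi$-subgroup of $G$, then inflation identifies $\HH(G/O)$ with $\HH(G)$, and
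\begin{equation}\label{lquot}
l(G,\alpha)=l(G/O,\alpha).
\end{equation}
Indeed, by the Schur--Zassenhaus theorem the $\pi'$-classes of $G$ and $G/O$ correspond, and $\cent Gx$ maps onto $\cent{G/O}{xO}$ for every $\pi'$-element $x$.

Let $N\nor G$, and let $\theta\in\Irr(N,\alpha)$ have central idempotent $e_\theta$. The centralizer of $e_\theta\CC_\alpha N$ in $e_\theta\CC_\alpha G_\theta$ is a twisted group algebra of $G_\theta/N$. We denote its class by $\alpha_\theta$, and we write $\alpha_\theta[x,y]$ for $\alpha_\theta[xN,yN]$. If $\beta$ is inflated from $G/N$, then $(\alpha\beta)_\theta=\alpha_\theta\beta$.

\begin{thm}[Clifford]\label{cliff}
Let $N\nor G$, $\alpha\in\HH(G)$ and $\theta\in\Irr(N,\alpha)$. Let $N\le L\nor G$.
\begin{enumerate}[(a)]
\item There is a $G_\theta$-equivariant bijection $\chi\mapsto\chi'$ from the members of $\Irr(L,\alpha)$ over $\theta$ onto $\Irr(L_\theta/N,\alpha_\theta)$. The character $\chi$ has $\pi$-defect zero if and only if both $\theta$ and $\chi'$ do.
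\item If $\chi$ is $G$-invariant, then $G=LG_\theta$, and $\alpha_\chi=(\alpha_\theta)_{\chi'}$ on $G/L\cong G_\theta/L_\theta$.
\item If $\theta$ has $\pi$-defect zero, then $\alpha_\theta\in\HH(G_\theta/N)$.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (a) and (b) follow from the Clifford correspondence and the decomposition $e_\theta\CC_\alpha G_\theta=e_\theta\CC_\alpha N\otimes\CC_{\alpha_\theta}[G_\theta/N]$; see Chapter~3 of \cite{NT}. For (c), pass to $\hat G$, and let $P/N$ be a $p$-subgroup of $G_\theta/N$ with $p\in\pi$. The defect groups of the block of $P$ covering $\theta$ are complements to $N$ by \cite[Theorem~9.17]{N}. Hence a character of height zero in this block extends $\theta$, and $\alpha_\theta$ is trivial on $P/N$.
\end{proof}

We write $\Br_P$ for the Brauer homomorphism.

\begin{thm}[Dade--Glauberman--Nagao]\label{dgn}
Let $p\in\pi$, let $\Gamma/N$ be a $p$-group, and let $\alpha\in\HH(\Gamma)$. If $\theta\in\Irr(N,\alpha)$ is $\Gamma$-invariant of $p$-defect zero, then there is a complement $P$ to $N$ in $\Gamma$, unique up to $N$-conjugacy, with $\Br_P(e_\theta)\ne0$. Moreover, $\Br_P(e_\theta)=e_{\theta^*}$ for some $\theta^*\in\Irr(\cent NP,\alpha)$ of $p$-defect zero. This gives a bijection from the set of these $\theta$ onto the set of $N$-classes of pairs consisting of a complement $P$ and a member of $\Irr(\cent NP,\alpha)$ of $p$-defect zero.
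\end{thm}

\begin{proof}
This is Brauer's first main theorem for the blocks of $\hat\Gamma$ whose defect groups are complements to $\hat N$. See Section~5.12 of \cite{NT}.
\end{proof}

If $N$ is a $p'$-group, then $\theta\mapsto\theta^*$ is the Glauberman correspondence.

\begin{thm}[{\cite[Theorem~1.1]{O}}]\label{awc}
Let $B$ be a $p$-block of a finite group $G$. The number of irreducible Brauer characters of $B$ equals the number of $G$-classes of $p$-weights $(Q,\gamma)$ such that the block of $\norm GQ$ containing $\gamma$ induces to $B$.
\end{thm}

Summing over the blocks of $\hat G$ that cover $\lambda$, we obtain
\begin{equation}\label{twawc}
l(G,\alpha)=\sum_Q z(\norm GQ/Q,\alpha)\qquad\text{if }\pi=\{p\}\text{ and }\alpha\in\HH(G),
\end{equation}
where $Q$ runs over the classes of $p$-subgroups of $G$.

\begin{lem}\label{out}
Let $S$ be a non-abelian simple group. Then $\Out(S)$ has a cyclic central Hall subgroup for the set of primes not dividing $|S|$.
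\end{lem}

\begin{proof}
We may assume that $S$ is of Lie type, since otherwise $\Out(S)$ is a $2$-group. By \cite[Theorem~2.5.12]{GLS}, $\Out(S)=O\rtimes(\Phi\times\Delta)$, where $O$ is the group of outer diagonal automorphisms, $\Phi$ is cyclic, and $\Delta\le\mathsf S_3$ consists of graph automorphisms. Here $|O|\le4$ unless $S$ is $\mathrm{PSL}_n(q)$ or $\mathrm{PSU}_n(q)$. In these two cases $O$ is cyclic of order dividing $n$, and every prime up to $n$ divides $|S|$. In all cases the prime divisors of $|O|$, $|\Aut(O)|$ and $|\Delta|$ divide $|S|$. So the relevant Hall subgroup of $\Phi$ is as required.
\end{proof}

\section{Preliminaries}

For a finite poset $X$, let $\eu(X)$ be the sum of $(-1)^n$ over all chains $x_0<\dots<x_n$ in $X$. If $X$ has a least element, then $\eu(X)=1$. If $f:X\to X$ preserves the order, and either $f(x)\le x$ for all $x$ or $f(x)\ge x$ for all $x$, then $\eu(X)=\eu(f(X))$ by \cite[1.3]{Q}. We then say that $f$ \textbf{retracts} $X$ onto $f(X)$.

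Suppose that a group $K$ acts on a finite group $N$. Let $\PP(N,K)$ be the poset of $K$-invariant $\pi$-subgroups of $N$. Let $\mu_K(U)$ be the sum of $(-1)^n$ over the chains $1=U_0<\dots<U_n=U$ in this poset, which is the value of its M\"obius function at $(1,U)$. Put
$$m_N(K)=\sum_{U\in\PP(N,K)}\mu_K(U)=1-\eu\bigl(\PP(N,K)\setminus\{1\}\bigr).$$

\begin{lem}\label{mob}
With this notation, the following hold.
\begin{enumerate}[(a)]
\item Let $1\ne O\in\PP(N,K)$. If $O\nor N$, or if each element of $O$ acts on $N$ like some element of $K$, then $m_N(K)=0$.
\item If $|N|_\pi$ is a power of $p$ and $P$ is a finite normal $p$-subgroup of $K$, then $m_N(K)=m_{\cent NP}(K)$.
\item If $M\nor N$ is $K$-invariant, then
$$m_N(K)=\sum_{U\in\PP(N,K),\ U\cap M=1}\mu_K(U)\,m_M(U\rtimes K).$$
\item If $N=S_1\times\dots\times S_n$ and $K$ permutes the factors, then $m_N(K)=\prod_jm_{S_j}(K_j)$, where $j$ runs over representatives of the orbits and $K_j$ is the stabilizer of $S_j$.
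\end{enumerate}
\end{lem}

\begin{proof}
Let $X=\PP(N,K)\setminus\{1\}$. In (a), the map $U\mapsto UO$ retracts $X$ onto a poset with least element $O$. In (b), the map $U\mapsto\cent UP$ retracts $X$ onto $\PP(\cent NP,K)\setminus\{1\}$.

For (c), sort the chains starting at $1$ by their last term $U$ with $U\cap M=1$. Those with a given $U$ contribute $\mu_K(U)(1-\eu(Y))$, where $Y=\{W\in X\mid W>U,\ W\cap M\ne1\}$. The map $W\mapsto U(W\cap M)$ retracts $Y$ onto a copy of $\PP(M,U\rtimes K)\setminus\{1\}$.

For (d), send $U\in X$ to the product of its projections to the $S_i$. This retracts $X$ onto a copy of $\prod_j\PP(S_j,K_j)$ with its least element removed. The M\"obius function is multiplicative on products of posets.
\end{proof}

For $\alpha\in\HH(G)$, let $z^*(G,\alpha)=\sum_\sigma(-1)^{|\sigma|}l(G_\sigma,\alpha)$, with $\sigma$ as in Theorem~B. Inserting the definition of $l$ and changing the order of summation gives
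\begin{equation}\label{pairs}
z^*(G,\alpha)=\frac1{|G|}\sum_{(x,y)}m_G(\gen{x,y})\,\alpha[x,y],
\end{equation}
where $(x,y)$ runs over the commuting pairs of $\pi'$-elements. The terms with $y_\pi\ne1$ have dropped out by Lemma~\ref{mob}(a) with $O=\gen{y_\pi}$.

\begin{pro}\label{carter}
Suppose that all $\pi$-subgroups of $G$ are solvable, and let $\alpha\in\HH(G)$. Then
$$l(G,\alpha)=\sum_Rz^*(\norm GR/R,\alpha),$$
where $R$ runs over the classes of nilpotent $\pi$-subgroups of $G$.
\end{pro}

\begin{proof}
Consider chains $\sigma:U_0<\dots<U_n$ of $\pi$-subgroups with $U_0$ arbitrary. The sum of $(-1)^{|\sigma|}l(G_\sigma,\alpha)$ over all their $G$-classes is $l(G,\alpha)$, since a chain with $U_0\ne1$ cancels against $1<U_0<\dots<U_n$. By Carter's theorem, $U_0$ has exactly one class of self-normalizing nilpotent subgroups, its Carter subgroups. Fix $R$ and put $H=\norm GR$. It is enough to show that the chains for which these subgroups are $G$-conjugate to $R$ contribute $z^*(H/R,\alpha)$.

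Let $\Omega$ be the set of chains with $R\le U_0$ and $\norm{U_0}R=R$. As $U_0\nor G_\sigma$, Carter's theorem shows that the $G$-classes in question correspond to the $H$-classes in $\Omega$. It also shows that $G_\sigma=U_0H_\sigma$ for $\sigma\in\Omega$. Thus $G_\sigma/U_0\cong H_\sigma/R$, and $l(G_\sigma,\alpha)=l(H_\sigma,\alpha)$ by \eqref{lquot}. The contribution is therefore
$$\frac1{|H|}\sum_x\ \sum_{y\in\cent Hx}\alpha[x,y]\sum_{\sigma\in\Omega,\ x,y\in H_\sigma}(-1)^{|\sigma|},$$
where $x$ runs over the $\pi'$-elements of $H$. By \eqref{lquot}, $z^*(H/R,\alpha)$ is given by the same expression, with $\Omega$ replaced by the set $\Omega'$ of chains in $H$ with $U_0=R$.

Fix $x$ and $y$. Let $X$ be the poset of $\gen{x,y}$-invariant $\pi$-subgroups of $G$ containing $R$, and put
$$X_1=\{U\in X\mid\norm UR>R\},\qquad X_2=\{U\in X\mid R<U\le H\}.$$
Since $X_1$ is closed upwards in $X$, the inner sum for $\Omega$ is $\eu(X)-\eu(X_1)=1-\eu(X_1)$. The inner sum for $\Omega'$ is $1-\eu(X_2)$. These agree, because $U\mapsto\norm UR$ retracts $X_1$ onto $X_2$.
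\end{proof}

\begin{cor}\label{onep}
If $\pi=\{p\}$, then $z(G,\alpha)=z^*(G,\alpha)$ for every finite group $G$ and every $\alpha\in\HH(G)$.
\end{cor}

\begin{proof}
Compare \eqref{twawc} with Proposition~\ref{carter}, and use induction on $|G|$.
\end{proof}

The next lemma extracts equivariant information from this equality.

\begin{lem}\label{fourier}
Let $N\nor G$ and $\alpha\in\HH(G)$, and let $a,b$ be commuting $\pi'$-elements of $G/N$. Suppose that $N$ is a $\pi'$-group or that $|\pi|=1$. Then
$$\sum_\theta\alpha_\theta[a,b]=\frac1{|N|}\sum_{(x,y)}m_N(\gen{x,y})\,\alpha[x,y],$$
where $\theta$ runs over the members of $\dz(N,\alpha)$ fixed by $a$ and $b$, and $(x,y)$ over the commuting pairs of $\pi'$-elements of $G$ lifting $(a,b)$.
\end{lem}

\begin{proof}
Let $D(a,b)$ be the left side minus the right side. We may assume that $G/N=A=\gen{a,b}$. Let $N\le J\le G$ and $\beta\in\HH(A)$. By Theorem~\ref{cliff}(a) and Schur's theorem,
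$$z(J,\alpha\beta)=\frac1{|J:N|}\sum_{\theta\in\dz(N,\alpha)}\ \sum_{c,d\in J_\theta/N}\alpha_\theta[c,d]\,\beta[c,d].$$
This equals $z^*(J,\alpha\beta)$, by Schur's theorem in the first case and by Corollary~\ref{onep} in the second. All $\pi$-subgroups of $J$ lie in $N$, so \eqref{pairs} yields
$$\sum_{c,d\in J/N}\beta[c,d]\,D(c,d)=0.$$
By M\"obius inversion over the subgroups of $A$, the corresponding sum over the pairs generating $A$ is zero. As $\beta$ varies, the map $c\wedge d\mapsto\beta[c,d]$ runs over all linear characters of $A\wedge A$. Hence the sum of $D(c,d)$ over the generating pairs with $c\wedge d=a\wedge b$ is zero.

The moves $(c,d)\mapsto(cd,d)$ and $(c,d)\mapsto(c,cd)$ do not change $D$, so $D$ is constant on $\mathrm{SL}_2(\ZZ)$-orbits. Write $A=\gen{e_1}\times\gen{e_2}$ with $o(e_2)$ dividing $o(e_1)$. Any generating pair can be moved to one whose $e_1$-exponents are $1$ and $0$. Its second entry then generates $\gen{e_2}$, and the pair can be moved on to some $(e_1,e_2^u)$. Since $e_2^u$ is determined by $c\wedge d$, the last sum runs over a single orbit. Thus $D(a,b)=0$.
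\end{proof}

\begin{lem}\label{ow}
Let $N\nor G$, $\alpha\in\HH(G)$ and $p\in\pi$. Let $P$ be a $p$-subgroup of $G$ with $P\cap N=1$, and let $\theta$ correspond to $(P,\theta^*)$ as in Theorem~\ref{dgn}. Suppose that $x,y\in\norm GP$ fix $\theta$, and that $xN$ and $yN$ are commuting $\pi'$-elements. Then $\alpha_\theta[x,y]=\alpha_{\theta^*}[x,y]$.
\end{lem}

\begin{proof}
Here $\alpha_{\theta^*}$ refers to the normal subgroup $\cent NP=N\cap\norm GP$ of $\norm GP$. We use induction on $|P|$. Suppose that $x$ and $y$ normalize some $P_1\nor P$ with $1<P_1<P$. Since $\Br_P=\Br_{P/P_1}\circ\Br_{P_1}$, it suffices to apply the inductive hypothesis to $P_1$ in $G$, and then to $P/P_1$ in $\norm G{P_1}/P_1$. So we may assume that $P$ is elementary abelian and that $\gen{x,y}$ acts irreducibly on $P$. The group induced on $P$ is abelian, hence cyclic. The moves $(x,y)\mapsto(xy^{\pm1},y)$ and $(x,y)\mapsto(x,yx^{\pm1})$ change neither side of the claim, so we may assume that $y$ centralizes $P$. Passing to $\hat G$, we may also assume that $\alpha=1$.

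Let $\mathcal O$ be the valuation ring of a large enough $p$-modular system, with residue field $k$. As $e_\theta\mathcal ON$ is a matrix algebra over $\mathcal O$, there is a unit $c$ of $e_\theta\mathcal OG_\theta$ that is supported on $Ny$ and centralizes $N$. It is unique up to scalars, and
$$xcx^{-1}=\alpha_\theta[x,y]\,c.$$
The $p$-group $P$ stabilizes the line $k\bar c$, and so it fixes $\bar c$. Since $\Br_P$ is a ring homomorphism and $\Br_P(e_\theta)=e_{\theta^*}$, we have $\Br_P(\bar c)\ne0$. This element lies in $e_{\theta^*}k[\cent NPy]$ and centralizes $\cent NP$. It is therefore a scalar multiple of the reduction of the analogous unit for $\theta^*$. Applying $\Br_P$ to the displayed equation, we see that $\alpha_\theta[x,y]$ and $\alpha_{\theta^*}[x,y]$ have the same image in $k$. Both are roots of unity of order prime to $p$, so they are equal.
\end{proof}

The last lemma will take care of non-solvable operator groups.

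\begin{lem}\label{odd}
Let $N\nor G$ be an abelian $\pi'$-group of odd order, let $P$ be a $\pi$-subgroup of $G$, and let $\alpha\in\HH(G)$. Then there is an $\norm GP$-equivariant bijection $\theta\mapsto\theta^*$ from the $P$-invariant members of $\Irr(N,\alpha)$ onto $\Irr(\cent NP,\alpha)$, such that $\alpha_\theta[x,y]=\alpha_{\theta^*}[x,y]$ whenever $x,y\in\norm GP$ fix $\theta$ and commute modulo $N$.
\end{lem}

\begin{proof}
Write $N=C\times D$ with $C=\cent NP$ and $D=[N,P]$. The form $\alpha[\ ,\ ]$ is $P$-invariant, so $C$ and $D$ are orthogonal and $\CC_\alpha N=\CC_\alpha C\otimes\CC_\alpha D$. The group $P$ acts trivially on the first factor.

As $|D|$ is odd, the form on $D$ has a unique bimultiplicative square root $b$, and there are elements $v_d\in\CC^\times u_d$ with $v_dv_e=b(d,e)v_{de}$ for $d,e\in D$. The group $\Irr(D)$ acts regularly on the set of such families. By Glauberman's lemma and $\cent DP=1$, exactly one family is $P$-invariant. We choose this one, which is then $\norm GP$-invariant. If $D_0$ is the radical of $b$, the $v_d$ with $d\in D_0$ identify the center of $\CC_\alpha D$ with $\CC D_0$. Hence $\CC_\alpha D$ has a unique $P$-invariant simple quotient $\End(V)$, which belongs to the trivial character of $D_0$. Let $\eta$ be the character of $V$. Then $\theta=\theta^*\otimes\eta$ defines the bijection.

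Let $X,Y\in\mathrm{GL}(V)$ induce the actions of $x$ and $y$ on $\End(V)$. Since $[x,y]\in C$ acts trivially, $XY=\zeta YX$ for a scalar $\zeta$, and $\alpha_{\theta^*}[x,y]=\zeta\,\alpha_\theta[x,y]$. The images of the $v_d$ form a basis of $\End(V)$ indexed by $D/D_0$. The automorphism $v_d\mapsto v_{d^{-1}}$ fixes just one basis element, so it has trace $1$. It is therefore conjugation by a matrix $J$ with $J^2=1$ and trace $\pm1$. This automorphism commutes with $x$ and $y$, so $XJX^{-1}$ and $YJY^{-1}$ are scalar multiples of $J$. Comparing traces, both equal $J$. Thus $X$ and $Y$ preserve the two eigenspaces of $J$, whose dimensions differ by one. Taking determinants on each eigenspace gives $\zeta=1$.
\end{proof}

\section{Proofs}

Our induction needs a statement that keeps track of operators. Let $\ZZ_{\pi'}=\prod_{\ell\notin\pi}\ZZ_\ell$. We call a profinite group $\Lambda$ \textbf{toral} if it has a finite normal $\pi$-subgroup $T$ with $\Lambda/T\cong\ZZ_{\pi'}^2$. Homomorphisms and cohomology are continuous, and subgroups are closed. Note that a homomorphism from $\ZZ_{\pi'}^2$ to a finite group is the same as a commuting pair of $\pi'$-elements.

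By the Schur--Zassenhaus theorem, $\Lambda=T\rtimes A$ with $A\cong\ZZ_{\pi'}^2$. We have $H^i(\Lambda,\UU)\cong H^i(A,\UU)$ for all $i$. Hence $H^3(\Lambda,\UU)$ is trivial, and each basis $x,y$ of $A$ gives an isomorphism $\HH(\Lambda)\to\UU$, $\beta\mapsto\beta[x,y]$. We call any isomorphism $\eps:\HH(\Lambda)\to\UU$ an \textbf{orientation}. Since $\Aut(\UU)=\ZZ_{\pi'}^\times$, every orientation comes from a basis.

An open subgroup $\Lambda_1$ of $\Lambda$ is again toral, and
\begin{equation}\label{cores}
\cores:\HH(\Lambda_1)\to\HH(\Lambda)\quad\text{is an isomorphism.}
\end{equation}
To see this, choose a basis $x,y$ of $\Lambda/T$ and $\pi'$-numbers $r,s$ such that $x^r,y^s$ is a basis of $\Lambda_1T/T$. In the resulting coordinates, restriction is the $rs$-th power map on $\UU$, which is surjective. Restriction followed by corestriction is the $|\Lambda:\Lambda_1|$-th power map. So corestriction is the $|T:T\cap\Lambda_1|$-th power map, which is bijective.

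\medskip

Now let $N$ be a finite normal subgroup of a profinite group $E$ such that $\Lambda=E/N$ is toral, with $T$ as above. Let $\alpha\in\HH(E)$, and let $\eps$ be an orientation of $\Lambda$. The class $\alpha$ is inflated from a finite quotient $E/V$, where we may assume that $V$ meets the preimage of $T$ trivially. We apply the previous sections in $E/V$ and inflate to $E$. Define
$$\cZ(E,N)=\sum_\theta\eps(\alpha_\theta),\qquad
\cZ^*(E,N)=\frac1{|N|}\sum_Km_N(K)\,\eps(\alpha|_K).$$
Here $\theta$ runs over the $E$-invariant members of $\dz(N,\alpha)$, and $K$ runs over the finitely many complements to $N$ in $E$, each identified with $\Lambda$. We say that $N$ is \textbf{good} if $\cZ(E,N)=\cZ^*(E,N)$ for all $E$, $\alpha$ and $\eps$.

\begin{thm}\label{main}
Every finite group that satisfies the hypothesis of Theorem~B is good.
\end{thm}

We prepare the proof with five lemmas.

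\begin{lem}\label{base}
We have $\cZ(E,N)=\cZ^*(E,N)$ in each of the following cases.
\begin{enumerate}[(a)]
\item $N$ is a $\pi'$-group and $T=1$.
\item $|N|_\pi$ is a power of $p\in\pi$, and $T$ is a cyclic central $p'$-subgroup of $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=E/V$ as above, and let $a,b\in G/N$ be the images of a basis that defines $\eps$. As $E$ is the fiber product of $G$ and $\Lambda$ over $G/N$, the complements $K$ correspond to the homomorphisms $\Lambda\to G$ lifting $\Lambda\to G/N$. So (a) is a restatement of Lemma~\ref{fourier}.

In (b), let $t\in G/N$ generate the image of $T$. The complements correspond to the commuting triples $(r,x,y)$ lifting $(t,a,b)$, where $o(r)=o(t)$ and $x,y$ are $\pi'$-elements. No prime in $\pi\setminus\{p\}$ divides $|N|$. Hence $(r,x,y)\mapsto(rx,y)$ is a bijection onto the commuting pairs of $p'$-elements lifting $(ta,b)$. By coprimeness, $\gen{r,x,y}=\gen{rx,y}$, $\alpha[rx,y]=\alpha[x,y]$ and $\alpha_\theta[ta,b]=\alpha_\theta[a,b]$. Replacing $\pi$ by $\{p\}$ changes neither $\dz(N,\alpha)$ nor $m_N$. So (b) is Lemma~\ref{fourier} for the set $\{p\}$ and the pair $(ta,b)$.
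\end{proof}

\begin{lem}\label{descent}
Let $\Gamma/N\le T$ be normal in $\Lambda$. Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $|\Gamma|_\pi$ is a power of a prime $p\in\pi$.
\item $N$ is an abelian $\pi'$-group of odd order.
\end{enumerate}
Let $P$ run over representatives of the $N$-classes of complements to $N$ in $\Gamma$ with $E=N\norm EP$. Then
$$\cZ(E,N)=\sum_P\cZ(\norm EP/P,\cent NP),$$
and the same equation holds for $\cZ^*$.
\end{lem}

\begin{proof}
We regard $\cent NP$ as a normal subgroup of $\norm EP/P$. The quotient is the toral group $E/\Gamma$, and both $\alpha$ and $\eps$ descend modulo finite normal $\pi$-subgroups.

By Theorem~\ref{dgn} in case (a), and by Lemma~\ref{odd} and the Schur--Zassenhaus theorem in case (b), the $E$-invariant members $\theta$ of $\dz(N,\alpha)$ correspond to the pairs $(P,\theta^*)$, where $P$ is one of our representatives and $\theta^*\in\dz(\cent NP,\alpha)$ is $\norm EP$-invariant. Lift a basis defining $\eps$ to $x,y\in\norm EP$. Then Lemma~\ref{ow} or Lemma~\ref{odd} gives $\eps(\alpha_\theta)=\eps(\alpha_{\theta^*})$. This proves the first equation.

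If $K$ is a complement to $N$ in $E$, then $K\cap\Gamma\nor K$ is one of the $|N:\cent NP|$ conjugates of a unique representative $P$. The $K$ with $K\cap\Gamma=P$ correspond to the complements $K/P$ to $\cent NP$ in $\norm EP/P$. Finally, $m_N(K)=m_{\cent NP}(K/P)$. This is Lemma~\ref{mob}(b) in case (a), and both numbers are $1$ in case (b).
\end{proof}

\begin{lem}\label{simple}
Let $S$ be a non-abelian simple group whose order is divisible by exactly one prime $p\in\pi$. Then $S$ is good.
\end{lem}

\begin{proof}
Let $N=S$. The kernel of $T\to\Out(S)$ has preimage $S\times C$ in $E$, where $C$ is a finite normal $\pi$-subgroup of $E$. Let $K$ be a complement to $S$, and let $O$ be the projection of $K\cap(S\times C)$ to $S$. If $O\ne1$, then $m_S(K)=0$ by Lemma~\ref{mob}(a). If $O=1$, then $C\le K$. Hence $\cZ^*(E,S)=\cZ^*(E/C,S)$. Also $\cZ(E,S)=\cZ(E/C,S)$, because $\alpha$ is inflated from $E/C$.

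We may therefore assume that $T$ embeds in $\Out(S)$. By Lemma~\ref{out}, $T=T_p\times T_{p'}$, where $T_p$ is a $p$-group and $T_{p'}$ is a cyclic $p'$-group that is central in $\Lambda$. Apply Lemma~\ref{descent}(a) with $\Gamma/S=T_p$, and then apply Lemma~\ref{base}(b) to each summand.
\end{proof}

\begin{lem}\label{power}
If $S$ is a good non-abelian simple group, then every direct power of $S$ is good.
\end{lem}

\begin{proof}
Let $N=S_1\times\dots\times S_n$ with $S_i\cong S$, and let $j$ run over representatives of the $E$-orbits on the factors. Put
$$E_j=\norm E{S_j},\qquad F_j=E_j\Big/\prod_{i\ne j}S_i,\qquad\Lambda_j=E_j/N=F_j/S_j.$$
By \eqref{cores}, $\eps_j=\eps\circ\cores$ is an orientation of $\Lambda_j$.

We first normalize $\alpha$. The groups $H^1(S_j,\UU)$ and $H^3(\Lambda_j,\UU)$ are trivial. By the Hochschild--Serre spectral sequence, the $F_j$-invariant class $\alpha|_{S_j}$ therefore extends to some $\alpha_j\in\HH(F_j)$. Let $\alpha'=\prod_j\cores_{E_j}^E(\alpha_j)$. Since $\HH(N)=\prod_i\HH(S_i)$, the Mackey formula shows that $\alpha$ and $\alpha'$ agree on $N$. As $N$ is perfect, they differ by a class $\beta$ inflated from $\Lambda$. Multiplying $\alpha$ by $\beta$ multiplies both $\cZ$ and $\cZ^*$ by $\eps(\beta)$. So we may assume that $\alpha=\alpha'$. It now suffices to prove that
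$$\cZ(E,N)=\prod_j\cZ(F_j,S_j),\qquad\cZ^*(E,N)=\prod_j\cZ^*(F_j,S_j),$$
where the factors are formed with $\alpha_j$ and $\eps_j$.

The $E$-invariant characters $\theta=\theta_1\otimes\dots\otimes\theta_n$ in $\dz(N,\alpha)$ correspond to the tuples of $F_j$-invariant characters $\theta_j\in\dz(S_j,\alpha_j)$. Since $N$ is perfect, the homomorphism $N\to\mathrm{PGL}_{\theta(1)}(\CC)$ given by such a $\theta$ has a unique extension $\rho$ to $E$. If $\gamma\in H^2(E,\CC^\times)$ is the class of $\rho$, then $\alpha_\theta$ inflates to $\alpha\gamma^{-1}$. Define $\rho_j$ and $\gamma_j$ in the same way for $\theta_j$ and $F_j$. By uniqueness, $\rho$ is the tensor product of the projective representations tensor induced from the $\rho_j$. Hence $\gamma=\prod_j\cores_{E_j}^E(\gamma_j)$. Inflation from $\Lambda$ to $E$ is injective on $H^2$, again because $N$ is perfect, and it commutes with corestriction. It follows that
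$$\alpha_\theta=\prod_j\cores_{\Lambda_j}^\Lambda\bigl((\alpha_j)_{\theta_j}\bigr),$$
which gives the first equation.

For a complement $K$ to $N$ in $E$, let $K_j$ be the image of $K\cap E_j$ in $F_j$. This is a complement to $S_j$. By the non-abelian Shapiro lemma (see \cite{GK}), $K\mapsto(K_j)$ induces a bijection from the $N$-classes of complements onto the tuples of $S_j$-classes of complements, and $\cent NK\cong\prod_j\cent{S_j}{K_j}$. (A class of complements is the same as an isomorphism class of $E$-sets on which $N$ acts regularly, and $\cent NK$ is the automorphism group of this set. Such a set is the product over $i$ of its sets of $\prod_{k\ne i}S_k$-orbits, so it is determined functorially by one $F_j$-set for each $j$ on which $S_j$ acts regularly.) Since $KE_j=E$, the Mackey formula gives $\eps(\alpha|_K)=\prod_j\eps_j(\alpha_j|_{K_j})$. Also $m_N(K)=\prod_jm_{S_j}(K_j)$ by Lemma~\ref{mob}(d). The class of $K$ contributes $m_N(K)\eps(\alpha|_K)/|\cent NK|$ to $\cZ^*(E,N)$, and the second equation follows.
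\end{proof}

\begin{lem}\label{ext}
Let $M$ be a characteristic subgroup of $N$. If $M$ and all subgroups of $N/M$ are good, then $N$ is good.
\end{lem}

\begin{proof}
By Theorem~\ref{cliff},
$$\cZ(E,N)=\sum_\theta\frac{\cZ(E_\theta/M,N_\theta/M)}{|N:N_\theta|},$$
where $\theta$ runs over the members of $\dz(M,\alpha)$ with $E=NE_\theta$, and the summand is formed with $\alpha_\theta$. The complements to $N_\theta/M$ in $E_\theta/M$ are the complements $\bar K$ to $N/M$ in $E/M$ that fix $\theta$. We use that $N_\theta/M$ is good, expand $m_{N_\theta/M}(\bar K)$, and change the order of summation. This gives
$$\cZ(E,N)=\frac1{|N:M|}\sum_{\bar K}\ \sum_{\bar U\in\PP(N/M,\bar K)}\mu_{\bar K}(\bar U)\sum_\theta\eps(\alpha_\theta|_{\bar K}),$$
where now $\theta$ runs over the members of $\dz(M,\alpha)$ fixed by $\bar U\bar K$.

The group $\bar U\bar K=F/M$ is toral, and restriction to $\bar K$ followed by $\eps$ is an orientation of it. So the innermost sum is $\cZ(F,M)$, which equals $\cZ^*(F,M)$ because $M$ is good. A complement to $M$ in $F$ has the form $U\rtimes K$, where $U$ and $K$ map isomorphically onto $\bar U$ and $\bar K$. As $\bar K$, $\bar U$ and this complement vary, $(K,U)$ runs exactly once over the pairs consisting of a complement $K$ to $N$ in $E$ and a subgroup $U\in\PP(N,K)$ with $U\cap M=1$. Since $\mu_{\bar K}(\bar U)=\mu_K(U)$, we obtain
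$$\cZ(E,N)=\frac1{|N|}\sum_K\eps(\alpha|_K)\sum_U\mu_K(U)\,m_M(U\rtimes K).$$
By Lemma~\ref{mob}(c), this is $\cZ^*(E,N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N$ satisfy the hypothesis, which passes to subgroups and quotients. The trivial group is good. By induction on $|N|$ and Lemma~\ref{ext}, we may assume that $N\ne1$ is characteristically simple.

If $N$ is a $\pi$-group, then $\dz(N,\alpha)$ is empty, and $m_N(K)=0$ for all $K$ by Lemma~\ref{mob}(a). So $N$ is good.

Suppose that $N$ is a $\pi'$-group. If $2\in\pi$, then $N$ is abelian of odd order by the Feit--Thompson theorem, and we apply Lemma~\ref{descent}(b) with $\Gamma/N=T$. If $2\notin\pi$, then $T$ is solvable, and we apply Lemma~\ref{descent}(a) repeatedly, along a $\Lambda$-chief series of $T$. In both cases we are reduced to Lemma~\ref{base}(a).

In the remaining case, $N$ is good by Lemmas~\ref{simple} and~\ref{power}.
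\end{proof}

Only the last case depends on Theorem~\ref{awc}, and it does not arise for $\pi$-separable groups. Theorems~A and~B are the case $\alpha=1$ of the next result.

\begin{thm}\label{twisted}
Let $G$ be a finite group and let $\alpha\in\HH(G)$.
\begin{enumerate}[(a)]
\item If $G$ satisfies the hypothesis of Theorem~B, then $z(G,\alpha)=z^*(G,\alpha)$.
\item If $G$ is $\pi$-selected, then $l(G,\alpha)=\sum_Rz(\norm GR/R,\alpha)$, where $R$ runs over the classes of nilpotent $\pi$-subgroups of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $E=G\times\ZZ_{\pi'}^2$ and inflate $\alpha$ to $E$. Every $\theta\in\dz(G,\alpha)$ is $E$-invariant with $\alpha_\theta=1$, so $\cZ(E,G)=z(G,\alpha)$. The complements to $G$ correspond to the commuting pairs of $\pi'$-elements of $G$, so $\cZ^*(E,G)=z^*(G,\alpha)$ by \eqref{pairs}. Now Theorem~\ref{main} gives (a).

All sections of a $\pi$-selected group are $\pi$-selected. In particular, its $\pi$-subgroups are solvable. So (b) follows from Proposition~\ref{carter} and from (a), applied to the groups $\norm GR/R$.
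\end{proof}

\section{A block version}

In this section $G$ is $\pi$-separable with solvable Hall $\pi$-subgroups. A \textbf{$\pi$-block} is a minimal non-empty subset $B$ of $\Irr(G)$ that is a union of $p$-blocks for every $p\in\pi$. Let $l(B)$ be the number of irreducible $\pi'$-partial characters in $B$. Equivalently, $l(B)$ is the dimension of the space spanned by the restrictions of the members of $B$ to the $\pi'$-elements. When $\alpha=1$, we write $\omega_\theta$ instead of $\alpha_\theta$.

\begin{thm}[Slattery]\label{slat}
Let $N=\mathbf O_{\pi'}(G)$ and $\theta\in\Irr(N)$.
\begin{enumerate}[(a)]
\item Induction of characters gives a bijection $b\mapsto B$ from the $\pi$-blocks of $G_\theta$ over $\theta$ onto the $\pi$-blocks of $G$ over $\theta$, and $l(b)=l(B)$.
\item If $G_\theta=G$, then $B=\Irr(G|\theta)$ is a $\pi$-block, and $l(B)=l(G/N,\omega_\theta)$.
\end{enumerate}
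\end{thm}

\begin{proof}
The assertions on blocks are Theorems~2.10 and~2.8 of \cite{S}. The equality in (a) is the Clifford correspondence for partial characters \cite[Theorem~5.11]{I2}. In (b), the span of $B$ has a basis with one function for each $\omega_\theta$-regular class of $G/N$, supported on the preimage of that class. As $N$ is a $\pi'$-group, the formula for $l(B)$ follows.
\end{proof}

Let $(R,\gamma)$ be a nilpotent weight. Write $R=P_1\times\dots\times P_s$, where $P_i$ is the Sylow $p_i$-subgroup of $R$, and put $H_i=\norm G{P_1\cdots P_i}$. Then $H_0=G$ and $H_i=\norm{H_{i-1}}{P_i}$, so every $p_i$-block of $H_i$ induces to a $p_i$-block of $H_{i-1}$. Hence there are characters $\chi_i\in\Irr(H_i)$ such that $\chi_s=\gamma$ and, for $1\le i\le s$, the $p_i$-block of $\chi_i$ induces to that of $\chi_{i-1}$. We call $(\chi_i)$ an \textbf{induction sequence} of the weight, and we say that $(R,\gamma)$ \textbf{belongs} to the $\pi$-block of $\chi_0$. For $\pi=\{p\}$ this is the usual definition.

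\begin{lem}\label{seq}
Let $N=\mathbf O_{\pi'}(G)$, and let $(\chi_i)$ be an induction sequence of $(R,\gamma)$. Let $\theta\in\Irr(N)$ be an $R$-invariant character whose $R$-Glauberman correspondent $\theta^*$ lies under $\gamma$. Let $\psi$ be the Clifford correspondent of $\gamma$ over $\theta^*$. Then $(R,\psi)$ is a nilpotent weight of $G_\theta$. It has an induction sequence $(\psi_i)$ such that $\psi_0$ lies over $\theta$ and $\psi_0^G=\chi_0$.
\end{lem}

\begin{proof}
Let $\theta_i\in\Irr(N\cap H_i)$ be the $P_1\cdots P_i$-Glauberman correspondent of $\theta$. Its stabilizer in $H_i$ is $J_i=G_\theta\cap H_i$. In particular $\psi\in\Irr(J_s/R)$, and $\psi$ has $\pi$-defect zero because it induces to $\gamma$.

We have $\Br_{P_i}(e_{\theta_{i-1}})=e_{\theta_i}$, and block induction from the normalizer of $P_i$ is given by $\Br_{P_i}$ \cite[Theorem~4.14]{N}. So a $p_i$-block of $H_i$ over $\theta_i$ induces to a block of $H_{i-1}$ over $\theta_{i-1}$, and the same holds for $J_i$ and $J_{i-1}$. Hence each $\chi_i$ lies over $\theta_i$. Let $\psi_i\in\Irr(J_i|\theta_i)$ be its Clifford correspondent.

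Let $b$ be the $p_i$-block of $\psi_i$. By transitivity of block induction,
$$(b^{J_{i-1}})^{H_{i-1}}=(b^{H_i})^{H_{i-1}},$$
and this is the $p_i$-block of $\chi_{i-1}$. Since $b^{J_{i-1}}$ lies over $\theta_{i-1}$, the Fong--Reynolds theorem \cite[Theorem~9.14]{N} shows that it contains $\psi_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
We argue by induction on $|G|$. Let $N=\mathbf O_{\pi'}(G)$. Given a weight $(R,\gamma)$, choose $\theta$ and $\psi$ as in Lemma~\ref{seq}. This choice involves neither the order of the primes nor the sequence $(\chi_i)$. If $G_\theta=G$, then $\chi_0$ lies in the block $\Irr(G|\theta)$. If $G_\theta<G$, then $(R,\psi)$ determines the block of $\psi_0$ by induction, and this determines the block of $\chi_0$ by Theorem~\ref{slat}(a). So $(R,\gamma)$ belongs to a unique $\pi$-block.

Now fix $B$ and some $\theta\in\Irr(N)$ under $B$. Let $b$ be the corresponding block of $G_\theta$. By the Glauberman and Clifford correspondences, $(R,\psi)\mapsto(R,\psi^{\norm GR})$ induces a bijection between the following two sets:
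\begin{itemize}
\item the $G_\theta$-classes of nilpotent weights $(R,\psi)$ of $G_\theta$ such that $\psi$ lies over the $R$-Glauberman correspondent of $\theta$;
\item the $G$-classes of nilpotent weights $(R,\gamma)$ of $G$ such that $\gamma$ lies over the $R$-Glauberman correspondent of some $R$-invariant conjugate of $\theta$.
\end{itemize}
By Lemma~\ref{seq} and its proof, this bijection matches the weights belonging to $b$ with those belonging to $B$. If $G_\theta<G$, we are done by induction and Theorem~\ref{slat}(a).

Suppose that $G_\theta=G$, and write $\bar G=G/N$. The classes of nilpotent $\pi$-subgroups of $G$ and of $\bar G$ correspond, and $\norm GR/\cent NR\cong\norm{\bar G}{\bar R}$. The weights $(R,\gamma)$ belonging to $B$ are those with $\gamma$ over $\theta^*$. For a given $R$, their number is $z(\norm{\bar G}{\bar R}/\bar R,\omega_{\theta^*})$ by Theorem~\ref{cliff}(a).

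Apply Lemma~\ref{ow} to $P_1,\dots,P_s$ in turn. It shows that $\omega_{\theta^*}[x,y]=\omega_\theta[x,y]$ for all commuting $\pi'$-elements $x,y$ of $\norm{\bar G}{\bar R}$. Every commuting pair of $\pi'$-elements of $\norm{\bar G}{\bar R}/\bar R$ lifts to such a pair. By Theorem~\ref{twisted}(a) and \eqref{pairs}, we may therefore replace $\omega_{\theta^*}$ by $\omega_\theta$ in our count. By Theorems~\ref{twisted}(b) and~\ref{slat}(b), the number of classes of weights belonging to $B$ is
\[\sum_{\bar R}z(\norm{\bar G}{\bar R}/\bar R,\omega_\theta)=l(\bar G,\omega_\theta)=l(B).\qedhere\]
\end{proof}

\end{document}
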